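\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\enc}{\mathsf{Enc}}
\newcommand{\dec}{\mathsf{Dec}}
\newcommand{\Fail}{\mathsf{Fail}}
\newcommand{\syn}{\mathsf{syn}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\rep}{\mathsf{rep}}

\title{Correcting Multiple Deletions in Near-Linear Time\\ without an Inner Code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brakensiek, Guruswami and Zbarsky showed that, for fixed $k$, an $n$-bit message can be protected against $k$ deletions with $O(k^2\log k\log n)$ redundant bits and $O_k(n\log^4 n)$ encoding and decoding time. Their proof needs an inner deletion code found by brute force and a derandomized search for a mask that makes the message look typical.

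We give a short, self-contained proof that needs neither. The decoder restores only the distances between occurrences of short patterns. A majority vote then turns the deletions into a few short bursts of substitutions, which one Reed--Solomon syndrome corrects. The running time drops to $O_k(n\log^2 n)$, and the argument extends to insertions and substitutions.
\end{abstract}

\section{Introduction}

A binary code of length $N$ corrects $k$ deletions if each codeword is determined by any of its subsequences of length $N-k$. If the code carries $n$ message bits, its redundancy is $N-n$. Throughout, $k$ is fixed and $n$ grows. Levenshtein~\cite{Lev} showed that the least possible redundancy is $\Theta(k\log n)$, but for $k\ge2$ his codes come from an exponential-time search. The first efficient codes with redundancy $O_k(\log n)$ are due to Brakensiek, Guruswami and Zbarsky~\cite{BGZ}, and their algorithms run in near-linear time.

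Later constructions save redundancy and spend more time. Cheng, Jin, Li and Wu~\cite{CJLW} reach $O(k\log n)$ in polynomial time, and Sima and Bruck~\cite{SB} reach $8k\log n+o(\log n)$ in time $O(n^{2k+1})$. Recent constructions have leading coefficient $4k$~\cite{LGF}, $2k$~\cite{BWHV,GSY,XC} and $2k-1$~\cite{EG}. Some of these have short proofs, but the algorithms of \cite{LGF,GSY,XC,EG} run through $n^{\Omega(k)}$ error patterns. Belazzougui's document exchange protocol~\cite{Bel} does take near-linear time, but sends $O(k^2+k\log^2n)$ bits. For general $k$, the only proof we know that combines logarithmic redundancy with near-linear time is the one in \cite{BGZ}.

\subsection{Our result}

We give a simpler proof of the main theorem of \cite{BGZ}, with $\log^2 n$ in place of $\log^4 n$ in the running time.

\begin{theorem}\label{thm:main}
Let $k\ge 2$ be fixed and let $n$ be sufficiently large. For some $N\le n+O(k^2\log k\log n)$ there are an injective map $\enc:\{0,1\}^n\to\{0,1\}^N$ and a map $\dec:\{0,1\}^{N-k}\to\{0,1\}^n\cup\{\Fail\}$ such that $\dec(y)=s$ whenever $y$ results from deleting $k$ bits of $\enc(s)$. Both maps can be computed deterministically in time $O_k(n\log^2 n)$.
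\end{theorem}

The only outside result we use, beyond linear algebra, is Bertrand's postulate.

\subsection{Our approach}

We start from the main observation of \cite{BGZ}. Cut the transmitted string at the occurrences of a short pattern $p$. For most $p$, the deletions neither create nor destroy an occurrence, so the received string falls into the same pieces, at most $k$ of which have become shorter.

In \cite{BGZ}, each such pattern must recover the whole string by itself. This has two costs. First, every piece must be short, so every pattern must occur in every short window. A mask that ensures this is found by the method of conditional expectations. Second, the pieces are still too long to serve as Reed--Solomon symbols. Each is therefore replaced by an inner deletion-correcting hash, assembled from greedy colorings of a confusability graph on still shorter strings.

We ask less of each pattern: it recovers only the \emph{lengths} of its pieces. Padding the received pieces to these lengths returns every bit to its place, except between a deletion and the next occurrence of $p$. We then vote over all patterns, separately at each position. The outcome may be wrong, but only just after a deletion. These errors are substitutions, so one ordinary Reed--Solomon syndrome of the whole string removes them. No inner deletion code is needed.

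Because different patterns may win the vote at different positions, it is enough that each block of the string contain three quarters of the patterns. Blocks of length $O(\log k\log n)$ then suffice, which keeps the last syndrome short. A block with too few patterns is compressible, and we write all the patterns into the space saved. No search for a mask is needed.

\subsection{Sources of the ideas}

Preserved patterns, a Reed--Solomon code across the pieces, the vote over patterns, and protecting the hash by a repeated second hash all come from \cite{BGZ}. Recovering the positions of a marker before the content is the strategy of Sima and Bruck~\cite{SB}, who then apply a deletion-correcting hash to each piece. Distances between markers are used to locate a single burst of deletions by Lenz and Polyanskii~\cite{LP}; see also~\cite{BKPV}. Lemma~\ref{lem:rich} is an instance of sequence replacement~\cite{WI}, which is used to make a marker dense in \cite{SB,WTSGF}. Lemma~\ref{lem:syn} is the classical decoder of Peterson, Gorenstein and Zierler~\cite{Pet,GZ}. What we add is the padding and voting argument under the weak density condition, which lets these standard tools do all the work.

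\subsection{Organization}

Section~\ref{sec:prelim} recalls syndrome decoding. Section~\ref{sec:hash} builds the hash for strings that are rich in patterns, and Section~\ref{sec:rich} makes an arbitrary string rich. Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}. Sections~\ref{sec:edits} and~\ref{sec:concl} give two extensions that the theorem does not need.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. Constants in $O(\cdot)$ are absolute, while those in $O_k(\cdot)$, and the meaning of ``large $n$'', may depend on $k$. Time is counted in bit operations on a random access machine, so an operation in the prime field $\F_q$ costs $O(\log^2 q)$. A substring consists of consecutive bits, and $\langle\cdots\rangle$ denotes concatenation.

For a prime $q>n$ and a vector $f\in\F_q^n$, define the Reed--Solomon syndrome
\[
\syn_t(f)=\Big(\sum_{j=1}^n j^a f_j\Big)_{0\le a<2t}\in\F_q^{2t}.
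\]
Computing it takes $O_t(n)$ field operations.

\begin{lemma}\label{lem:syn}
Given $\syn_t(f)$ and a vector $g\in\F_q^n$ that differs from $f$ in at most $t$ coordinates, one can find $f$ with $O_t(n)$ field operations.
\end{lemma}

\begin{proof}
Vandermonde matrices are invertible, so a vector $v$ with at most $t$ nonzero entries and with $\sum_j j^av_j=0$ for $0\le a<t$ must be zero.

Let $e=f-g$. We can compute $\mu_a=\sum_j j^ae_j$ for $0\le a<2t$. The $t$ equations $\sum_{b=0}^t\lambda_b\mu_{a+b}=0$, $0\le a<t$, have $t+1$ unknowns. Find a nonzero solution and put $\Lambda(X)=\sum_b\lambda_bX^b$. The equations say that $\sum_j j^a\Lambda(j)e_j=0$ for $a<t$, so $\Lambda(j)e_j=0$ for every $j$. Thus $e$ is supported on the at most $t$ roots of $\Lambda$, which we find by trying $j=1,\dots,n$. Finally, $e$ is the only vector supported there with $\sum_j j^ae_j=\mu_a$ for $a<t$, and we solve this linear system.
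\end{proof}

\section{Deletion-correcting hash for rich strings}\label{sec:hash}

\subsection{Rich strings}

Let $m$ be the least positive integer with $2^m\ge 8km$, and let $K=2^m$. By minimality $K<16km$, so $m=O(\log k)$ and $K=O(k\log k)$. A \emph{pattern} is any of the $K$ strings in $\{0,1\}^m$. Set
\[
\ell=\lceil\log n\rceil+1\qquad\text{and}\qquad d=5m\ell .
\]
Keeping these values, append fewer than $d$ zeros to the message so that $d$ divides its length. In this section and the next, $n$ denotes the padded length. For large $n$ we have
\begin{equation}\label{eq:large}
n<2^\ell\qquad\text{and}\qquad Km+K\le\ell .
\end{equation}
Let $q$ be the least prime above $2^\ell$. By Bertrand's postulate $q<2^{\ell+1}$, and a sieve finds $q$ in time $O(n\log^2n)$.

\begin{df}
Divide an $n$-bit string into $n/d$ consecutive \emph{blocks} of length $d$. A block is \emph{rich} if more than $3K/4$ different patterns occur in it as substrings, and \emph{poor} otherwise. The string is \emph{rich} if all its blocks are.
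\end{df}

\begin{df}
Let $p$ be a pattern and $w$ a string of length at most $n$. Cutting $w$ in front of the first bit of each occurrence of $p$ divides it into \emph{$p$-pieces}. (Occurrences may overlap, and the first piece may be empty.) There are at most $n$ pieces. Let $\len_p(w)\in\F_q^n$ list their lengths in order, followed by zeros.
\end{df}

\subsection{Hashing of rich strings}

\begin{theorem}\label{thm:hash}
There is a hash $H$ with $O(k^2\log k\log n)$ output bits such that every rich $r\in\{0,1\}^n$ can be recovered from $H(r)$ and any string $y$ obtained by deleting $k$ bits of $r$. Hashing and recovery take time $O_k(n\log^2n)$.
\end{theorem}

For the analysis, fix $k$ deletions that turn $r$ into $y$, and perform them one at a time.

\begin{df}
A deletion \emph{spoils} $p$ if, just before it, some occurrence of $p$ contains the deleted bit, or, just after it, some occurrence of $p$ contains both former neighbors of that bit. A pattern that no deletion spoils is \emph{preserved}.
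\end{df}

Each deletion spoils at most $m+(m-1)$ patterns. So all but at most $2km\le K/4$ patterns are preserved.

\begin{lemma}\label{lem:pad}
From $p$, $y$ and $\syn_k(\len_p(r))$ one can compute, in time $O_k(n\log^2n)$, a string $z^p\in\{0,1\}^n$ with the following property. If $p$ is preserved, and the $p$-piece of $r$ containing position $i$ loses no bit at or before position $i$, then $z^p_i=r_i$.
\end{lemma}

\begin{proof}
Suppose that $p$ is preserved. Its occurrences then consist of the same bits before and after each deletion, so $r$ and $y$ are cut in front of the same bits. Hence the $j$th piece of $y$ is the $j$th piece of $r$ without its deleted bits. In particular $\len_p(y)$ and $\len_p(r)$ differ in at most $k$ coordinates, and Lemma~\ref{lem:syn} recovers $\len_p(r)$.

Append zeros to each piece of $y$ until it has its original length, and let $z^p$ be the concatenation. Every piece now starts where it did in $r$, and agrees with $r$ until its first deleted bit.

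The decoder runs this procedure without knowing whether $p$ is preserved. If it does not yield an $n$-bit string, the decoder sets $z^p=0^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hash}]
For $w\in\{0,1\}^n$, let $\overline w\in\F_q^{n/\ell}$ be $w$ read as a sequence of $\ell$-bit integers. Each block gives $5m$ coordinates. Define
\[
H(r)=\Big\langle\ \big(\syn_k(\len_p(r))\big)_{p\in\{0,1\}^m}\,,\ \ \syn_{10km}(\overline r)\ \Big\rangle .
\]
This takes $(2kK+20km)(\ell+1)=O(k^2\log k\log n)$ bits.

The decoder computes all $K$ strings $z^p$ and takes their bitwise majority $z$, breaking ties by $0$. Call a block of $r$ \emph{clean} if no bit is deleted from it or from the block just before it. At most $2k$ blocks are not clean. We claim that $z_i=r_i$ at every position $i$ of a clean block.

If this is the first block, Lemma~\ref{lem:pad} gives $z^p_i=r_i$ for every preserved $p$, and these form a majority. Otherwise the preceding block is rich, so more than $3K/4-K/4=K/2$ preserved patterns occur in it. For each such $p$, the $p$-piece containing $i$ starts in the block of $i$ or in the preceding one. Neither block loses a bit, so Lemma~\ref{lem:pad} again gives $z^p_i=r_i$. This proves the claim.

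Therefore $\overline z$ and $\overline r$ differ in at most $2k\cdot5m=10km$ coordinates, and Lemma~\ref{lem:syn} recovers $r$ from the last syndrome. We have used $K+1$ syndromes, each costing time $O_k(n\log^2n)$ to compute and to decode.
\end{proof}

\section{Encoding into rich strings}\label{sec:rich}

\begin{lemma}\label{lem:rich}
Every $s\in\{0,1\}^n$ can be encoded as a rich string $r\in\{0,1\}^n$ together with a pointer $\pi\in\{0,1\}^\ell$. Computing $(r,\pi)$ from $s$, and $s$ from $(r,\pi)$, takes time $O_k(n\log n)$.
\end{lemma}

\begin{proof}
Number the blocks from $1$ to $n/d$, and leave the rich ones unchanged. Consider a poor block, and let $S$ be the set of patterns occurring in it, so $|S|\le 3K/4$. The block is a concatenation of $5\ell$ members of $S$. Their ranks in $S$, counted from $0$, are the digits in base $3K/4$ of an integer
\[
X<(3K/4)^{5\ell}=2^d\,(243/1024)^{\ell}<2^{d-2\ell}.
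\]
The pair $(S,X)$ determines the block. Overwrite the block with
\[
\big\langle\ \underbrace{\text{all $K$ patterns}}_{Km\text{ bits}}\,,\ \underbrace{S}_{K\text{ bits}},\ \underbrace{X}_{d-2\ell\text{ bits}},\ \underbrace{\text{number of the previous poor block of $s$, or $0$}}_{\ell\text{ bits}}\ \big\rangle .
\]
By \eqref{eq:large} this has at most $d$ bits, and we fill the rest with zeros. The new block contains every pattern, so the resulting string $r$ is rich.

Let $\pi$ be the number of the last poor block of $s$, or $0$ if there is none. To recover $s$, follow the chain of block numbers from $\pi$ down to $0$, restoring each block visited. In either direction, each of the $n/d$ blocks takes time $O_k(\ell^2)$.
\end{proof}

\section{The code: proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to get the pointer and the hash through the channel. We apply the same construction to them once more, after which repetition is affordable. Let $\rep_{j}$ repeat each bit $j$ times.

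\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given any sufficiently long string $s$, choose the parameters of Section~\ref{sec:hash} for its length, pad it, and let $(r,\pi)$ be its encoding from Lemma~\ref{lem:rich}. Put $A(s)=r$ and $B(s)=\langle\pi,H(r)\rangle$. Their lengths depend only on $k$ and $|s|$, and
\[
|A(s)|\le|s|+O(\log k\log|s|),\qquad \log|s|\le|B(s)|\le O(k^2\log k\log|s|).
\]
By Theorem~\ref{thm:hash} and Lemma~\ref{lem:rich}, we can recover $s$ from $B(s)$ and a copy of $A(s)$ with $k$ bits deleted.

For $s\in\{0,1\}^n$ with $n$ large, $B(s)$ is itself sufficiently long, and we define
\[
\enc(s)=\big\langle\,A(s),\ A(B(s)),\ \rep_{k+1}(B(B(s)))\,\big\rangle .
\]
The three segments have lengths $n+O(\log k\log n)$, $O(k^2\log k\log n)$ and $O_k(\log\log n)$. The last is below $\log n$ for large $n$, so $N\le n+O(k^2\log k\log n)$.

Let $y$ be $\enc(s)$ with $k$ bits deleted. Bit $i$ of $y$ comes from one of the positions $i,\dots,i+k$ of $\enc(s)$. So if a segment occupies positions $a,\dots,b$, then $y_a\cdots y_{b-k}$ is that segment with $k$ bits deleted. Likewise, a bit repeated at positions $a,\dots,a+k$ equals $y_a$. The decoder thus reads off $B(B(s))$, uses it with the second segment to recover $B(s)$, and uses that with the first segment to recover $s$. In particular $\enc$ is injective.

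Both maps take time $O_k(n\log^2n)$. On other inputs, $\dec$ returns $\Fail$ if a step cannot be carried out within this time.
\end{proof}

\section{Correcting insertions and substitutions}\label{sec:edits}

Call an insertion, a deletion or a substitution an \emph{edit}. The bounds of Theorem~\ref{thm:main} also hold for any $k$ or fewer edits, after two adjustments.

First, the hash of Theorem~\ref{thm:hash} already corrects $k$ edits. An edit destroys at most $m$ substrings of length $m$ and creates at most $m$, and we say that it spoils these patterns. Again at most $2km\le K/4$ patterns are spoiled. For a preserved $p$, each edit changes a single piece, where a bit inserted at a cut joins the piece on its left. In Lemma~\ref{lem:pad} the decoder now pads or truncates each piece on the right, and the piece agrees with $r$ until its first edit. Charge an insertion to the block of the nearest earlier bit of $r$, or to the first block if there is none. The voting argument then applies unchanged.

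Second, the segments must be located. Append $k$ zeros to the received word $y$. Suppose that $e$ edits occur before position $a$ of the codeword and $e'$ occur within positions $a,\dots,b$. The two ends of this interval move by at most $e$ and $e+e'$. Hence $y_a\cdots y_b$ is within $e'+e+(e+e')\le2k$ edits of the bits sent at these positions. We therefore build $A$ and $B$ with $2k$ in place of $k$, and use $\rep_{4k+1}$ in the last segment. Of the $4k+1$ bits received at the positions of one repeated bit, at most $2k$ are wrong, so their majority is correct. Decoding continues as in Section~\ref{sec:main}.

\section{Concluding remarks}\label{sec:concl}

The factor $\log k$ in Theorem~\ref{thm:main} arises because one deletion can spoil about $2m$ patterns. A sparser set of patterns removes it. Let $c$ be least with $4^c\ge24k$, let $m=3c+1$, and use as patterns only the $K=4^c$ strings of length $m$ that begin with $0^c1$. Occurrences of patterns start at least $c+1$ positions apart, so each deletion spoils at most $3+3$ patterns, and at most $K/4$ are spoiled in all.

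A poor block now contains at most $2^m-K/4=2^m(1-2^{-c-3})$ different $m$-bit strings. In Lemma~\ref{lem:rich}, let $S$ be the set of these, stored in $2^m$ bits, and use base $2^m-K/4$. With $d=2^{c+4}m\ell$ we get $X<2^d\exp(-2\ell)<2^{d-2\ell}$, so the lemma still holds for large $n$. The last syndrome in $H$ must correct $2kd/\ell=O(k^{3/2}\log k)$ coordinates, and the others consist of $2kK=O(k^2)$ field elements. The redundancy is thus $O(k^2\log n)$, in the same running time.

Since we pay $k\log n$ bits for each of more than $k$ patterns, this method stops at $k^2\log n$. It would be interesting to find an equally short construction with redundancy $O(k\log n)$ and near-linear running time.

\end{document}
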